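\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}

\title{Superpolynomial Quantum Speedup for Heavy Quark Thermalization\\ in Rough Time-Dependent Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heavy quark in the quark-gluon plasma relaxes under drag and diffusion coefficients that vary with momentum and time. Amplitude estimation over Langevin trajectories accelerates its simulation quadratically, but pays for every time step. We give a quantum algorithm without time stepping. It estimates a momentum observable of the continuum dynamics to accuracy $\epsilon$ with $O(1/\epsilon)$ evaluations of the coefficients in total, which is optimal. The coefficients may jump in both momentum and time, and their resolution enters the gate and qubit counts only polylogarithmically. We also prove that, already in one momentum dimension, there are media for which the algorithm uses $\epsilon^{-1-o(1)}$ gates while every classical randomized algorithm needs more evaluations than any power of $1/\epsilon$. For black-box media, the worst-case speedup is therefore superpolynomial.
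\end{abstract}

\section{Introduction}

Quantum algorithms have recently been brought to heavy quark transport in the quark-gluon plasma (QGP). The \emph{accelerated quantum circuit Monte-Carlo} (aQCMC) method of Du and Qian~\cite{Qian,DuQian} prepares a superposition of Langevin trajectories and reads out an observable by \emph{quantum amplitude estimation} (QAE)~\cite{BHMT}. Accuracy $\epsilon$ takes $O(1/\epsilon)$ runs of the trajectory circuit, against $O(1/\epsilon^2)$ classical events. Each run contains all $N_t$ time steps, so the method evaluates the coefficients $O(N_t/\epsilon)$ times and its qubit count is linear in $N_t$. An Euler bias of order $1/N_t$ makes the total cost of order $\epsilon^{-2}$ even in a smooth medium. In this work we remove the factor $N_t$ (Theorem~\ref{thm:upper}) and raise the speedup from quadratic to superpolynomial, measured against all classical algorithms with the same access to the medium (Theorem~\ref{thm:lower}).

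Several methods already improve on plain trajectory sampling. Quantum multilevel Monte-Carlo reaches $1/\epsilon$ up to logarithms when the coefficients are regular enough for a higher-order scheme~\cite{An,Herman}. Fast-forwarding of static~\cite{Kharazi} or time-dependent~\cite{GaoJi} Hermitian generators costs the square root of the generator norm, which is linear in the number of momentum points per direction. Preconditioning gives logarithmic mesh dependence for elliptic problems, including heterogeneous ones~\cite{Tong,LOC,DP,BDP,Childs,Suresh}, and Li~\cite{Li} reduces the mesh dependence exponentially for parabolic observables. Weak mesh dependence is thus not new in itself. Theorem~\ref{thm:upper} obtains it for a non-Hermitian generator that is discontinuous in time as well as momentum, with a continuum error bound and no logarithm in the query count. The main advance is Theorem~\ref{thm:lower}. In fixed dimension, speedups for diffusion problems have been expected to be at most polynomial~\cite{MP,Childs}, and we know of no earlier superpolynomial separation for a Fokker-Planck equation in that setting.

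We use several existing ideas. Our expansion is a parabolic version of the Moulinec-Suquet iteration~\cite{MS}, whose elliptic form was put on a quantum circuit in Ref.~\cite{LOC}. The error analysis uses Meyers' higher integrability argument~\cite{Meyers} and the classical averaging rules for layered media~\cite{BLP}. Recursive trees with hidden structure were used by Zhan, Kimmel and Hassidim~\cite{ZKH} for an $n^{\Omega(\log\log n)}$ classical bound on formulas of depth $n$, and were related to resistor networks by Jeffery and Kimmel~\cite{JK}. We use a different tree, which gives $n^{\Omega(\log n)}$, and compose its blocks by a simulation argument in the spirit of Ref.~\cite{GLSS}.

\section{Theoretical setup}\label{sec:setup}

The rescaled momentum $q$ of the heavy quark obeys the It\^o equation
\begin{equation}
dq_i=-A(q,t)\,q_i\,dt+\sigma_{ij}(q,t)\,dW_j,\qquad i=1,\dots,d .
\end{equation}
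Put $B=\sigma\sigma^{T}/2$ and define $u$ by $Bu=Aq+\nabla\cdot B$. The momentum distribution then satisfies
\begin{equation}\label{eq:FP}
\partial_t f=\nabla\cdot\big[B(\nabla f+uf)\big],\qquad f(\cdot,0)=f_0 .
\end{equation}
Einstein's relation is the choice $u=\nabla E/T$, with $E(q)$ the relativistic or non-relativistic energy and $T$ the temperature. The model simulated in Ref.~\cite{Qian} has constant diagonal $B$ and linear $u$. As in that work, we shift the momentum into a periodic box $\T=[0,\ell)^d$. We choose units in which the final time is $1$ and $B\le 1/2$. The target is
\[
\braket{F}=\int_\T F(q)f(q,1)\,dq ,
\]
where $f\in C([0,1];L^2)\cap L^2([0,1];H^1)$ is the weak solution of Eq.~\eqref{eq:FP}.

Fix $\beta\ge1$. A \emph{medium of contrast $\kappa$ and resolution $N=2^n$} is a pair $(B,u)$, with $B$ real symmetric, such that
\begin{equation}\label{eq:medium}
\frac1{2\kappa}\le B(q,t)\le\frac12,\qquad |u(q,t)|\le\beta ,
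\end{equation}
and such that $B$ and $u$ are $\beta N$-Lipschitz on each half-open cell of side $\ell/N$ and duration $N^{-2}$. They may jump arbitrarily between cells. This covers Lipschitz media ($n=0$ for suitable $\beta$), and every table obeying Eq.~\eqref{eq:medium} with $2^n$ momenta per direction and $N_t=4^n$ time steps. A \emph{query} returns $B$ and $u$ at one point $(q,t)$ to any requested number of bits. Quantum algorithms may query in superposition.

The real functions $f_0$ and $F$ are fixed and belong to the Sobolev space $H^{1/4}(\T)$. This space contains all bounded functions of bounded variation, such as $q_i$, $|q|$, the elliptic flow weight and the indicator of a momentum bin. We assume loading gates for the normalized vectors of cell averages of $f_0$ and $F$, whose norms are known. Their cost is taken to be polynomial in the number of qubits and the bits of precision.

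Below, $C$, $c$ and all implied constants are positive and depend only on $d,\ell,\beta,f_0,F$. They never depend on $n$, $\kappa$ or $\epsilon$.

\section{Quantum strategy to remove the time steps}\label{sec:strategy}

We expand around a uniform reference medium. Let $g=e^{-\beta^2t}f$, let $Dg=(\beta g,\nabla g)$ with components numbered $0,\dots,d$, and let $\Lambda=D^\dagger D=\beta^2-\nabla^2$. Equation~\eqref{eq:FP} becomes
\begin{equation}\label{eq:split}
\partial_tg+\Lambda g=D^\dagger KDg,\qquad
K=\begin{pmatrix}0&0\\-Bu/\beta&1-B\end{pmatrix}.
\end{equation}
We set $K=0$ outside $0\le t<1$. The only nonzero block of $KK^\dagger$ is
\[
Buu^TB/\beta^2+(1-B)^2\le B^2+(1-B)^2\le 1-B .
\]
Hence $\|K\|\le\rho:=1-1/(4\kappa)$.

We work in $L^2(\T\times\mathbb R;\mathbb C^{d+1})$, with norm $\|\cdot\|$ and Fourier variables $(k,\omega)$. Define
\begin{equation}
(\Gamma v)(t)=\int_0^\infty De^{-t'\Lambda}D^\dagger v(t-t')\,dt',\qquad
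\psi=\mathbf 1_{t>0}\,De^{-t\Lambda}f_0,\qquad
\phi=\mathbf 1_{t<1}\,De^{-(1-t)\Lambda}F .
\end{equation}
With $\lambda_k=\beta^2+|k|^2$ and the unit vector $\xi_k=(\beta,ik)/\sqrt{\lambda_k}$, the operator $\Gamma$ is the Fourier multiplier
\begin{equation}\label{eq:symbol}
\Gamma(k,\omega)=\xi_k\xi_k^\dagger\int_0^\infty\lambda_ke^{-\lambda_kt'}e^{-i\omega t'}dt'
=\frac{\lambda_k}{\lambda_k+i\omega}\,\xi_k\xi_k^\dagger .
\end{equation}
Thus $\|\Gamma\|\le1$, while $\|\psi\|=\|f_0\|/\sqrt2$ and $\|\phi\|=\|F\|/\sqrt2$. Duhamel's formula for Eq.~\eqref{eq:split} shows that on $0<t<1$ the field $Dg$ equals the unique solution $w$ of
\begin{equation}\label{eq:LS}
w=\psi+\Gamma Kw,\qquad\text{where}\quad\|(1-\Gamma K)^{-1}\|\le4\kappa .
\end{equation}
The same formula at $t=1$ gives
\begin{equation}\label{eq:series}
e^{-\beta^2}\braket F=\beta^{-2}\langle\phi^0,\psi^0\rangle+\langle\phi,Kw\rangle,\qquad
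\langle\phi,Kw\rangle=\sum_{j\ge1}\langle\phi,K(\Gamma K)^{j-1}\psi\rangle .
\end{equation}
Superscripts denote components, so the first term equals $\langle F,e^{-\Lambda}f_0\rangle$ and does not involve the medium. The series converges like $\rho^j$ at every resolution.

To evaluate it we use a lattice of cells with side $2^{-m}\ell$ and duration $h=4^{-m}$, where $m>n$. Let $\Pi$ be the average over these cells. A lattice field on $0\le t<1$ is stored in the amplitudes of $d$ momentum registers of $m$ qubits, a clock of $2m$ qubits, and a component register of dimension $d+1$. A gate \emph{encodes} an operator if that operator is its block with all ancillas in $\ket0$.

The \emph{medium gate} $U_K$ encodes $K_m/\rho$, where $K_m$ takes the value of $K$ at the lower corner of each cell. It queries the medium, applies a unitary dilation of the small matrix $K_m/\rho$, and uncomputes. This takes two queries.

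The \emph{propagation gate} $U_\Gamma$ uses the form of Eq.~\eqref{eq:symbol}: for each $k$, $\Gamma$ is a projection followed by an exponentially distributed delay. Let $r_k=e^{-\lambda_kh}$. On the discrete Fourier mode $k$, taken in the first Brillouin zone, define $\Gamma_m$ as $\xi_k\xi_k^\dagger$ times the average of the delays $jh$, $j\ge0$, with weights $(1-r_k)r_k^j$. Then $\|\Gamma_m\|\le1$. Only $j<4^m$ matters within the time window, and these weights come from a product state:
\begin{equation}\label{eq:product}
\sum_{j<4^m}\sqrt{(1-r_k)r_k^j}\,\ket j=\sqrt{1-r_k^{4^m}}\;\bigotimes_{i=0}^{2m-1}\frac{\ket0+r_k^{2^i/2}\ket1}{\sqrt{1+r_k^{2^i}}} .
\end{equation}
The gate Fourier transforms the momentum registers, prepares the normalized product state, adds it to the clock with an overflow flag, and unprepares it. Two more ancillas supply the factor $1-r_k^{4^m}$ and the projection on $\xi_k$. The inverse Fourier transform completes an encoding of $\Gamma_m$ on the window, with no queries.

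The \emph{boundary gates} $U_\psi$ and $U_\phi$ load the two ends of the series. Define $\psi_m$ so that its mode $k$ in time cell $j\ge0$ is $\sqrt{(1-r_k^2)/(2h)}\,r_k^j\,\xi_k$ times mode $k$ of $\Pi f_0$. Then $\|\psi_m\|=\|\Pi f_0\|/\sqrt2$. The gate $U_\psi$ loads $\Pi f_0$ and, in the Fourier basis, prepares $\xi_k$ and the clock state \eqref{eq:product} with $r_k^2$ in place of $r_k$, using one ancilla for the prefactor. This yields the part of $\psi_m/\|\psi_m\|$ in the window. The field $\phi_m$ and the gate $U_\phi$ are built from $F$ in the same way, with the clock running backward from $t=1$.

Finally, the \emph{QAE block} treats each order separately. With fresh ancillas for every factor, the circuit $U_\phi^\dagger U_K(U_\Gamma U_K)^{j-1}U_\psi$ has an all-zero amplitude $\mu_j$ that satisfies
\begin{equation}\label{eq:amp}
\langle\phi_m,K_m(\Gamma_mK_m)^{j-1}\psi_m\rangle=\|\phi_m\|\,\|\psi_m\|\,\rho^j\mu_j .
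\end{equation}
QAE on a Hadamard test gives $\operatorname{Re}\mu_j$ within $\eta$, with probability at least $8/\pi^2$, from $O(1/\eta)$ runs~\cite{BHMT}. Taking a median lowers the failure probability to $\delta$ at a further cost factor $O(\log(1/\delta))$.

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:upper}
For every medium of contrast $\kappa$ and resolution $2^n$, and every $0<\epsilon\le1/2$, the above strategy estimates $\braket F$ within $\epsilon$ with probability at least $2/3$. It uses $O(\kappa^4/\epsilon)$ queries, $\epsilon^{-1}\poly(n,\kappa,\log(1/\epsilon))$ gates and $\poly(n,\kappa,\log(1/\epsilon))$ qubits.
\end{theorem}

For the lower bounds take $d=1$, fix a time-independent $\beta$-Lipschitz $u$ on $[0,\ell)$ with $|u|\le\beta$, and write $B=a(q,t)$. Higher dimensions contain this case, by letting everything depend on $q_1$ and $t$ only. Let $\Phi(a)$ be the value of $\braket F$ for constant $a$. We require the observable to respond to the medium:
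\begin{equation}\label{eq:sens}
|\Phi(a)-\Phi(a')|\ge c_0|a-a'|\quad\text{for all }a,a'\in(0,\tfrac12],\text{ with some }c_0>0 .
\end{equation}
As an example, let $u=-(\ln f^{\rm eq})'$ for a Maxwell distribution $f^{\rm eq}$ centered in the box, as in Ref.~\cite{Qian}. Let $F$ be a periodic eigenfunction of $\partial_q^2-u\partial_q$ with eigenvalue $-\lambda_*<0$ and $|F|\le1$, and let $f_0=(1+F)f^{\rm eq}$. Then $\Phi(a)=e^{-\lambda_*a}\int F^2f^{\rm eq}$, so Eq.~\eqref{eq:sens} holds. In this example all media $a(q,t)$ obey Einstein's relation at the same temperature. In the lower bounds, constants may also depend on $c_0$.

\begin{theorem}\label{thm:lower}
Assume Eq.~\eqref{eq:sens}. There is $\epsilon_0>0$ such that the following holds whenever
\[
\epsilon\le\epsilon_0,\qquad 2\le\kappa\le\epsilon^{-1/2},\qquad n\ge X^2,\quad\text{where } X=\kappa\log_2(1/\epsilon).
\]
Suppose an algorithm estimates $\braket F$ within $\epsilon$, with probability at least $2/3$, for all media $a(q,t)$ of contrast $\kappa$ and resolution $2^n$. If it is quantum, it makes $\Omega(1/\epsilon)$ queries. If it is classical, it makes at least $n^{(\log_2X)/100}$ queries in the worst case.
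\end{theorem}

Substituting into the two theorems gives the separations.

\begin{corollary}\label{cor}
Let $\epsilon\to0$.
\begin{enumerate}
\item[(a)] For $\kappa=2$ and $n=\lceil\epsilon^{-1/\sqrt{\log\log(1/\epsilon)}}\rceil$, the quantum algorithm uses $O(1/\epsilon)$ queries and $\epsilon^{-1-o(1)}$ gates. Every classical algorithm needs $\epsilon^{-\Omega(\sqrt{\log\log(1/\epsilon)})}$ queries.
\item[(b)] For $\kappa=\epsilon^{-1/2}$ and $n=\lceil\epsilon^{-2}\rceil$, the quantum algorithm uses $\poly(n)$ gates. Every classical algorithm needs $n^{\Omega(\log n)}$ queries.
\end{enumerate}
\end{corollary}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & aQCMC~\cite{Qian,DuQian} & This work\\ \hline
Coefficient evaluations & $O(N_t/\epsilon)$ & $O(1/\epsilon)$, optimal\\ \hline
Qubits & linear in $N_t$ & polylogarithmic in $N_t/\epsilon$\\ \hline
Error $\epsilon$ includes & sampling & sampling and discretization\\ \hline
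Speedup & quadratic & superpolynomial (worst case)\\ \hline
Classical baseline & Monte-Carlo & any randomized algorithm\\ \hline
\end{tabular}
\caption{\label{tab:cost} Costs and guarantees at fixed contrast for a medium with $N_t=4^n$ time steps.}
\end{table}

Table~\ref{tab:cost} summarizes the comparison. The rest of this section contains the proofs.

\subsection{Accuracy and cost of the circuit}

Both theorems rest on the fact that $w$ has little weight at frequencies far above those of the medium. Let $P_\Theta$ be the projection on the frequencies $|k|\le\Theta$, $|\omega|\le\Theta^2$.

\begin{lemma}\label{lem:reg}
There is $c>0$ such that the following holds with $\alpha=c/\kappa$. Let $w$ solve Eq.~\eqref{eq:LS} for a medium of resolution $N$. Let $G$ be a matrix function supported in $0\le t<1$, bounded by $O(1)$ and $O(N)$-Lipschitz on each cell of the medium. Then each of $v=\psi,\phi,Gw$ satisfies
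\[
\|v\|\le C\kappa,\qquad \|v-P_{RN}v\|\le C\kappa^2R^{-\alpha}\quad\text{for all }R\ge1 .
\]
\end{lemma}

\begin{proof}
The first bound follows from Eq.~\eqref{eq:LS}. Up to normalization, $|\hat\psi|^2=\lambda_k|\hat f_0(k)|^2/(\lambda_k^2+\omega^2)$, and
\[
\int(1+|k|+|\omega|)^{1/4}\frac{\lambda_k\,d\omega}{\lambda_k^2+\omega^2}\le C\lambda_k^{1/4}.
\]
So $\psi$, and likewise $\phi$, is bounded in $H^{1/8}(\T\times\mathbb R)$. Taking $c\le1/(16(d+1))$ proves the claim for these two fields. By Sobolev embedding it also gives $\|\psi\|_{L^p}\le C$, where $1/p=1/2-\alpha$.

The operator $\Gamma$ is bounded on $L^4$, with some norm $C_4$. This is maximal regularity for the heat equation, and follows from the Marcinkiewicz multiplier theorem for the symbol \eqref{eq:symbol} and transference to the periodic box~\cite{Grafakos}. Riesz-Thorin interpolation with $\|\Gamma\|\le1$ bounds its $L^p$ norm by $C_4^{4\alpha}$. For small enough $c$ we have $C_4^{4\alpha}\rho\le1-1/(8\kappa)$. The Neumann series for $w$ then converges in $L^p$, and $\|w\|_{L^p}\le C\kappa$.

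Let $\tau$ be translation by $y=(y_q,y_t)$, and put $|y|=|y_q|+|y_t|^{1/2}$. Suppose $N|y|\le1$. The points that $\tau$ moves into or out of a cell have measure at most $CN|y|$. Together with the Lipschitz bound this gives $\|\tau G-G\|_{L^1}\le CN|y|$. Since $G$ is bounded, H\"older's inequality yields
\[
\|(\tau G-G)w\|\le\|\tau G-G\|_{L^{1/\alpha}}\|w\|_{L^p}\le C\kappa(N|y|)^\alpha .
\]
The same holds with $K$ in place of $G$. Translating Eq.~\eqref{eq:LS} gives
\[
\big(1-\Gamma\,(\tau K)\big)(\tau w-w)=\tau\psi-\psi+\Gamma(\tau K-K)w ,
\]
and $\|\tau\psi-\psi\|\le C|y|^{1/8}$. Hence $\|\tau v-v\|\le C\kappa^2(N|y|)^\alpha$ for $v=w$, and therefore for $v=Gw$. For $N|y|>1$ this bound follows from $\|v\|\le C\kappa$.

Finally, the mean of $|e^{i\zeta y}-1|^2$ over $0\le y\le2/\Theta$ is at least $1$ whenever $|\zeta|\ge\Theta$. Apply this with Plancherel's theorem along each momentum axis, with $\Theta=RN/\sqrt d$, and along the time axis, with $\Theta=(RN)^2$. All these shifts have $N|y|\le C/R$, which proves the claim.
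\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first bound the lattice error. Put $R=2^{(m-n)/2}$, so that $RN=2^m/R$, and take $R>\ell$. All modes with $|k|\le RN$ then lie in the first Brillouin zone.

Suppose $v=P_{RN}v$. Poincar\'e's inequality on each lattice cell gives $\|\Pi v-v\|\le C\|v\|/R$. Moreover $\Gamma_m\Pi v=\Pi\Gamma'v$, where $\Gamma'$ is obtained from $\Gamma$ by rounding the delay down to a multiple of $h$. Rounding changes the symbol by at most $|\omega|h\le R^{-2}$. Hence $\|(\Gamma_m\Pi-\Gamma)v\|\le C\|v\|/R$. Apply this to $v=P_{RN}Kw$, and use Lemma~\ref{lem:reg} and $\|K_m-K\|\le CR^{-2}$. The result is
\[
\|(\Gamma_m\Pi K_m-\Gamma K)w\|\le C\kappa^2R^{-\alpha}.
\]

Next, a mode of $f_0$ with $|k|\le RN$ contributes to $\Pi\psi$ with time profile $\sqrt{\lambda_k}\,r_k^j(1-r_k)/(\lambda_kh)$. Its profile in $\psi_m$ differs by a factor $1+O(\lambda_kh)=1+O(R^{-2})$. The other modes of $f_0$ have total norm at most $CR^{-1/4}$, and both $f_0\mapsto\psi_m$ and $f_0\mapsto\Pi\psi$ are contractions. Lemma~\ref{lem:reg} and the Poincar\'e bound control $\Pi\psi-\psi$. So $\|\psi_m-\psi\|\le C\kappa^2R^{-\alpha}$, and likewise for $\phi_m$.

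Let $w_m=(1-\Gamma_m\Pi K_m)^{-1}\psi_m$. Then
\[
(1-\Gamma_m\Pi K_m)(w_m-w)=\psi_m-\psi+(\Gamma_m\Pi K_m-\Gamma K)w ,
\]
so $\|w_m-w\|\le C\kappa^3R^{-\alpha}$. Replacing every object in Eq.~\eqref{eq:series} by its lattice version therefore changes $\braket F$ by at most $C\kappa^3R^{-\alpha}$. This is below $\epsilon/2$ for some
\[
m=n+\Theta\big(\kappa\log(\kappa/\epsilon)\big).
\]
Since $\braket F$ is real, we may keep only real parts.

It remains to estimate the amplitudes in Eq.~\eqref{eq:amp}. Let $\epsilon'$ be a small constant multiple of $\epsilon$, and put $\eta_j=\epsilon'(1-\sqrt\rho)\rho^{-j/2}$. If $\eta_j<1$, estimate $\operatorname{Re}\mu_j$ within $\eta_j$ with failure probability $2^{-j}/10$. Otherwise use the estimate $0$, which is within $\eta_j$ because $|\mu_j|\le1$. The weighted error is $\sum_j\rho^j\eta_j\le\epsilon'$. Order $j$ takes $O(j/\eta_j)$ runs of $2j$ queries each, so the total number of queries is
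\[
O\Big(\frac{1}{\epsilon(1-\sqrt\rho)}\sum_{j\ge1}j^2\rho^{j/2}\Big)=O(\kappa^4/\epsilon).
\]
The term $\langle\phi_m^0,\psi_m^0\rangle$ is estimated in the same way, with $O(1/\epsilon)$ runs, no queries and failure probability $1/10$.

Only orders $j=O(m)$ are run. Each gate of Sec.~\ref{sec:strategy} consists of loading gates, Fourier transforms, adders, and rotations whose angles are computed by reversible arithmetic. Working with $O(m)$ bits keeps the accumulated operator error of the whole algorithm below $1/100$. Each run thus takes $\poly(m)$ gates and qubits.
\end{proof}

\paragraph{Position-dependent media.} The query bound extends to full phase space. Let $B$ and $u$ also depend on a position $x$ in a periodic box, cellwise Lipschitz as before. Add the streaming term $\nabla E\cdot\nabla_xf$, with $\nabla E$ known and bounded, to the left side of Eq.~\eqref{eq:FP}. Include this term in the reference evolution, and use the adjoint evolution in $\phi$. The term is skew-adjoint, so the energy identity still gives $\|\Gamma\|\le1$, $\|\psi\|\le\|f_0\|$ and $\|\phi\|\le\|F\|$, and Eq.~\eqref{eq:series} still holds. Take $\Pi\Gamma\Pi$, $\Pi\psi$ and $\Pi\phi$ as the lattice objects. They cost no queries and converge strongly as $m\to\infty$. The lattice values are uniformly Lipschitz in $K$, and the media of a given contrast and resolution form a compact set in the supremum norm. One finite lattice is therefore accurate for all of them, and $O(\kappa^4/\epsilon)$ queries suffice. We claim no gate or qubit bound in this case.

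\subsection{Layered media}

Rapid alternation in time averages the diffusion coefficient arithmetically, and rapid alternation in momentum averages it harmonically. To nest many such layers we need an error bound that does not depend on the coarser structure.

\begin{lemma}\label{lem:layer}
Let $a_\pm(q,t)\in[1/(2\kappa),1/2]$ be constant on the cells of resolution $N$. Let $R\ge2$ be a power of two and $N'=R^2N$. Define $\chi$ and $a$ in one of two ways:
\begin{align*}
\text{time layers:}&\quad \chi=(-1)^{\lfloor N'^2t\rfloor},& a&=\tfrac12(a_++a_-);\\
\text{momentum layers:}&\quad \chi=(-1)^{\lfloor N'q/\ell\rfloor},& a^{-1}&=\tfrac12(a_+^{-1}+a_-^{-1}).
\end{align*}
Let $a'=a_\pm$ where $\chi=\pm1$. Then the values of $\braket F$ in the media $a'$ and $a$ differ by at most $C\kappa^3R^{-\alpha}$.
\end{lemma}

\begin{proof}
We may assume $R>\ell$, since $|\braket F|\le C\kappa$. Let $K,w$ belong to $a$ and $K',w'$ to $a'$. Put $\e=(0,1)$, and let $z=w^1+uw^0/\beta$ on $0\le t<1$ and $z=0$ elsewhere. On that interval $Kw=(w^1-az)\e$. Define a trial field $\tilde w$ by
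\begin{align*}
\text{time layers:}&\quad v=\tfrac12(a_--a_+)\,z\,\e,&\tilde w&=w;\\
\text{momentum layers:}&\quad v=\frac{a_--a_+}{a_-+a_+}\,z\,\e,&\tilde w&=w+\chi v .
\end{align*}
In both cases $K'\tilde w=Kw+\chi v$. For momentum layers this uses $a'(z+\chi v^1)=az$. The residual $\tilde w-\Gamma K'\tilde w-\psi$ therefore equals $-\Gamma(\chi v)$ for time layers and $(1-\Gamma)(\chi v)$ for momentum layers.

Lemma~\ref{lem:reg} applies to $v$, so $\bar v=P_{RN}v$ is within $C\kappa^2R^{-\alpha}$ of $v$. The square wave $\chi$ contains only odd multiples of its fundamental frequency, which is $\pi N'^2$ or $\pi N'/\ell$. For time layers, $\chi\bar v$ has frequencies $|k|\le RN$ and $|\omega|\ge R^4N^2$, where
\[
\|\Gamma(k,\omega)\|\le\lambda_k/|\omega|\le CR^{-2}.
\]
For momentum layers it has frequencies $|k|\ge R^2N/\ell$ and $|\omega|\le R^2N^2$, where
\[
|(1-\Gamma(k,\omega))\e|\le\beta/\sqrt{\lambda_k}+|\omega|/\lambda_k\le CR^{-2}.
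\]
So the residual has norm at most $C\kappa^2R^{-\alpha}$, and Eq.~\eqref{eq:LS} gives $\|w'-\tilde w\|\le C\kappa^3R^{-\alpha}$. Now
\[
\langle\phi,K'w'\rangle-\langle\phi,Kw\rangle=\langle\phi,K'(w'-\tilde w)\rangle+\langle\phi,\chi v\rangle .
\]
In both cases $P_{RN}(\chi\bar v)=0$. The last term is thus at most $\|\phi\|\|v-\bar v\|+\|\phi-P_{RN}\phi\|\|v\|\le C\kappa^3R^{-\alpha}$.
\end{proof}

A \emph{mean tree} is a complete binary tree of depth $L$ with leaf values in $[1/(2\kappa),1/2]$, in which each level is declared arithmetic or harmonic. The value of an inner node is the corresponding mean of its two children.

Such a tree defines a medium. Let $N_j=R^{2j}$. A point $(q,t)$ selects a path from the root, whose $j$th turn is $\lfloor N_j^2t\rfloor \bmod 2$ if level $j$ is arithmetic and $\lfloor N_jq/\ell\rfloor\bmod 2$ if it is harmonic. Let $a(q,t)$ be the value of the leaf reached. This medium has resolution $R^{2L}$, and one query to it reveals one leaf. Removing the levels from the bottom up with Lemma~\ref{lem:layer} gives
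\begin{equation}\label{eq:tree}
\big|\braket F-\Phi(\text{root value})\big|\le CL\kappa^3R^{-\alpha}.
\end{equation}

\subsection{Lower bounds}

We build trees whose root value depends on whether the fluctuations sit on arithmetic or on harmonic levels. Each fluctuation is so small that its level is hard to locate.

Let $s\ge4$ be a power of four. A \emph{block} consists of $s^2$ pairs of levels, each pair an arithmetic level above a harmonic one, followed by $\log_2s$ arithmetic levels. Given a root label $b\in\{0,1\}$, its leaves receive random labels as follows.
\begin{enumerate}
\item In each pair, the arithmetic level is \emph{active} if $b=1$, and the harmonic level is active if $b=0$.
\item Every node on an active level independently gives a uniform sign $\pm1$ to one child and the opposite sign to the other.
\item A node at depth $2s^2$ has a \emph{score} $S$, the sum of the $s^2$ signs on its path. Its $s$ leaves are numbered $1,\dots,s$ by an independent uniform permutation. A leaf has label $1$ if its number is at most $S+s/2$, and label $0$ otherwise.
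\end{enumerate}

\begin{lemma}\label{lem:gap}
Give the leaves with labels $0$ and $1$ the values $a_0<a_1$. Then the root value $a_b'$ does not depend on the random choices. The relative gaps $\gamma=a_1/a_0-1$ and $\gamma'=a_1'/a_0'-1$ satisfy $\gamma'\ge2^{-8}\min(\gamma,\gamma^2)$.
\end{lemma}

\begin{proof}
A node at depth $2s^2$ has value
\[
Y=a_0+(a_1-a_0)\min\{1,\max\{0,\tfrac12+S/s\}\}.
\]
By induction upward, the value of each higher node depends only on its depth and its partial score. On an inactive level the two children have the same partial score, so the mean has no effect. Hence $a_1'=\E Y$ and $a_0'=1/\E[1/Y]$, where $S$ is now a sum of $s^2$ independent uniform signs.

Since $\E S^2=s^2$ and $\E S^4\le3s^4$, the Paley-Zygmund inequality gives $\Pr[|S|\ge s/2]\ge3/16$. By symmetry, $Y$ takes each of the values $a_0,a_1$ with probability at least $3/32$. With an independent copy $Y'$,
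\[
\gamma'=\E Y\,\E[1/Y]-1=\frac12\,\E\frac{(Y-Y')^2}{YY'}\ge\Big(\frac3{32}\Big)^2\frac{\gamma^2}{1+\gamma}\ge2^{-8}\min(\gamma,\gamma^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sim}
There is a randomized simulator that answers adaptive requests for the leaf labels of a block with exactly the distribution above. For each $b$, the probability that it ever reads $b$ is at most $5/\sqrt s$ times the expected number of requests.
\end{lemma}

\begin{proof}
Repeated requests are answered from memory, so assume that they are distinct. The simulator generates two versions of the block, one for each value of $b$, and draws signs and numbers only when they are needed. In each version, a path collects one sign from each pair of levels.

When a leaf is requested, the simulator follows its path. If neither of the path's two nodes in a pair was visited by an earlier request, it draws one uniform sign and gives it to the path in both versions. Any other missing sign is drawn independently. It then draws the number of the leaf uniformly from those still unused among its $s$ siblings, and uses this number in both versions. If the two labels agree, it returns the common label. Otherwise it reads $b$ and returns the label of version $b$. In each version every new draw has the correct law conditional on the whole past, so the answers have the required distribution.

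We claim that on the $i$th requested path the two versions have different signs in at most $i-1$ pairs. This is clear for $i=1$. For $i>1$, choose an earlier path that shares the longest initial segment with the new one. The pairs above the branching node carry the signs of that path, and at most $i-2$ of them differ. At most one pair contains the branching node. All later pairs are unvisited, so their signs agree. This proves the claim.

The two scores thus differ by at most $2(i-1)$. The labels differ only if the number of the leaf falls between the two thresholds. For $i\le\sqrt s$, conditional on the past, this has probability at most $2(i-1)/(s-i+1)\le4/\sqrt s$. If $I$ is the number of requests, then
\[
\Pr[b\text{ is read}]\le\frac4{\sqrt s}\sum_{i\le\sqrt s}\Pr[I\ge i]+\Pr[I>\sqrt s]\le\frac{5\,\E I}{\sqrt s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
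For the classical bound, stack $\nu$ layers of blocks. The root receives a uniform label $b$. Each leaf of a block in one layer is the root, with the same label, of an independent block in the next layer. The final leaves have value $1/(2\kappa)$ for label $0$ and $1/2$ for label $1$. Choose
\[
\nu=\nu_1+\nu_2,\qquad \nu_1=\big\lfloor\tfrac18\log_2(\kappa-1)\big\rfloor,\qquad \nu_2=\lfloor\log_2\log_2(1/\epsilon)\rfloor-5 ,
\]
and let $s$ be the largest power of four not exceeding $n^{1/5}$. A small $\epsilon_0$ makes $n$ as large as needed and ensures $\frac18\log_2X\le\nu\le\log_2X$.

\emph{The root values are separated.} At the bottom the relative gap is $\kappa-1$. By Lemma~\ref{lem:gap} it is at least $1$ after $\nu_1$ layers. After $j$ further layers it is at least $2^{8-8\cdot2^{j}}$, by induction on $j$. For $j=\nu_2$ this exceeds $\epsilon^{1/4}$. The two possible root values therefore differ by at least $\epsilon^{1/4}/(2\kappa)\ge\epsilon^{3/4}/2$. By Eq.~\eqref{eq:sens}, their images under $\Phi$ differ by more than $4\epsilon$ when $\epsilon_0$ is small.

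\emph{The tree fits in the medium.} Its depth is $L=\nu(2s^2+\log_2s)\le3n^{2/5}\log_2n$. The right side of Eq.~\eqref{eq:tree} is at most $\epsilon$ for some $R$ with $\log_2R\le C\kappa\log(L/\epsilon)\le CX\log n$. Since $X\le n^{1/2}$, we get $2L\log_2R\le Cn^{9/10}\log^2n\le n$. So the medium has resolution $2^n$, and any estimate of $\braket F$ within $\epsilon$ determines $b$.

\emph{Finding $b$ is expensive.} Suppose an algorithm finds $b$ with probability $2/3$ after reading $N_q$ final leaves on average. Run one simulator from Lemma~\ref{lem:sim} for each block of the last layer. This gives an algorithm for $\nu-1$ layers with the same success probability. By linearity of expectation it reads at most $5N_q/\sqrt s$ labels on average. After $\nu$ such reductions the input is the single bit $b$, which is read with probability at most $(5/\sqrt s)^\nu N_q$. When $b$ is not read, the answer is correct with probability $1/2$. So $b$ must be read with probability at least $1/3$, and
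\[
N_q\ge\frac13\Big(\frac{\sqrt s}5\Big)^\nu\ge\frac13\Big(\frac{n^{1/10}}{10}\Big)^\nu\ge n^{\nu/12}\ge n^{(\log_2X)/100}.
\]

For the quantum bound, let $J$ be the largest power of two below $c_0/(8\epsilon)$. Then $J\le4^n$ for small $\epsilon_0$. Let $a(t)\in\{1/4,1/2\}$ encode $J$ bits on $J$ equal time intervals. A change of time variable gives $\braket F=\Phi(\int_0^1a\,dt)$. By Eq.~\eqref{eq:sens}, different Hamming weights give values at least $c_0/(4J)>2\epsilon$ apart. An estimate within $\epsilon$ therefore yields the parity of the $J$ bits, which takes $\Omega(J)$ quantum queries~\cite{Beals}.
\end{proof}

\section{Conclusion and Outlook}

We have shown that observables of heavy quark thermalization can be estimated with $O(1/\epsilon)$ evaluations of the transport coefficients, however finely these vary in momentum and time. This count is optimal at fixed contrast, and the number of qubits is polylogarithmic in the number of time steps. In the worst case no classical algorithm comes within a polynomial of the quantum cost.

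The separation is asymptotic and concerns black-box media. The hard instances have structure on very many scales, which is why they do not conflict with the evidence for smooth problems in Ref.~\cite{MP}. We do not claim that a realistic QGP is of this kind. The algorithm applies to smooth media as well, but its constants contain the factor $e^{\beta^2}\|f_0\|\,\|F\|$, so strong drag or a very narrow initial distribution is costly. Natural next steps are to reduce this factor and to find an efficient circuit for $\Gamma$ with spatial streaming, which would extend the gate bound to a hydrodynamic background.

\end{document}
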